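\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gr}{\mathrm{greedy}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\tf}{\tilde f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark*}{Remark}

\title{A Short Proof that Greedy is Optimal for Every Budget Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

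\begin{document}
\maketitle

\begin{abstract}
For monotone submodular maximization under a cardinality constraint, the greedy algorithm has the best worst-case ratio of any efficient algorithm. Rubinstein and Zhao proved that this remains true when the constraint is drawn from an arbitrary distribution after the function has been fixed.

We give a short proof of their theorem, in both the oracle model and the computational model. Given any function, we read a list of weights off the concave envelope of its optimum, and attach them to identical copies of one classical hard instance. A first-order condition at a single point then shows that no division of a budget among the copies yields more than greedy collects on the original function. The same inequality handles approximate variants of greedy.
\end{abstract}

\section{Introduction}

Many selection tasks, such as choosing whom to seed in a social network or where to place sensors, ask for a set of at most $b$ elements that maximizes a monotone submodular function. When the budget $b$ is known to the adversary, the complexity of this problem is settled. Greedy achieves a $(1-1/e)$-approximation~\cite{NWF78}, and a better ratio requires exponentially many value queries~\cite{NW78,Von13} or, for explicit coverage functions, implies $\PP=\NP$~\cite{Fei98}.

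The instances behind these lower bounds are tuned to one budget, whereas a single social network serves advertisers of very different means. Rubinstein and Zhao~\cite{RZ22} therefore proposed to make the budget random. The best achievable ratio then depends on the distribution of the budget. Their main theorem says that the best algorithm does not: it is always greedy. In this note we give a much shorter proof of that theorem.

\subsection*{The model}

\begin{definition}[Budget-smoothed analysis~\cite{RZ22}]
Let $\cD$ be a probability distribution on $(0,\infty)$ and let $k$ be a base budget. Write $\cD(k)$ for the law of $\rho k$, rounded to an adjacent positive integer, where $\rho\sim\cD$. An adversary who knows $\cD$ and $k$ picks a monotone submodular $f$. The algorithm $\cA$ then receives $f$ and a budget $b\sim\cD(k)$, and returns a set $\cA(f,b)$ of size at most $b$. With $\OPT_f(b):=\max_{|S|\le b}f(S)$, its performance is measured by
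\[
r_\cA(f,b):=\frac{\E\,f(\cA(f,b))}{\OPT_f(b)},
\qquad
\cR_\cA(\cD(k)):=\inf_f\ \E_{b\sim\cD(k)}\,[\,r_\cA(f,b)\,].
\]
\end{definition}

\subsection*{Our results}

\paragraph{Result 1 (main theorem): Optimality of greedy.}
We reprove that, for every $\cD$, no efficient algorithm improves on $\cR_\gr(\cD(k))$ by a constant factor (Theorem~\ref{thm:main}). The competing algorithm may know $\cD$ and $k$. Our only hardness input is the classical $1-1/e$ lower bound, in the form that~\cite{RZ22} also start from. For completeness, Appendix~\ref{app:hard} proves its oracle version and derives its computational version from a published $\NP$-hardness result.

\paragraph{Result 2: Worst-case instances and other optimal algorithms.}
A few more lines recover the budget-by-budget description of hard instances in~\cite[Theorem~3.2]{RZ22}, and the extension to algorithms that follow greedy only approximately~\cite[Observation~3.5]{RZ22}.

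\subsection{Where the simplification comes from}

The proof in~\cite{RZ22} follows greedy through time. Each possible budget gives a lower bound on greedy's next gain. The authors track when one bound overtakes another, and turn the crossing points into a recursion for the weights of a hard instance. They then simulate greedy on that instance phase by phase, and show through a uniqueness argument that it divides its budget optimally.

We keep their idea that the hard instance should be a weighted sum of classical hard instances on disjoint ground sets, but we need none of these steps. Our weights are the increments of a concave function. Greedy is never run on the hard instance, and the optimal division of the budget is never determined. Instead, Claim~\ref{claim:compare} compares \emph{every} division directly with greedy on the \emph{original} function. Since all the summands are copies of one function, the classical lower bound is invoked only once.

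\subsection{Roadmap}
Section~\ref{sec:related} discusses related arguments, and Section~\ref{sec:prelim} records the two classical facts that we use. The proof is in Section~\ref{sec:main}, which ends with Result~2.

\subsection{Earlier analyses of greedy}\label{sec:related}

The closest work is~\cite{RZ22}, to which the model and the results above are due; we know of no other proof of their theorem. Kulik, Schwartz and Shachnai~\cite{KSS21}, motivated by knapsack constraints, bound the value of greedy from below by a piecewise exponential curve, obtained by comparing greedy with several sets in turn. Claim~\ref{claim:compare} is a variational form of this kind of bound, which also underlies~\cite{RZ22}. What we add is the formulation, which matches the hard instance term by term, and its proof. Inspecting the point where a difference is largest is a standard way to prove comparison principles for differential inequalities.

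The linear upper bounds on the optimum that greedy produces as it runs go back to~\cite{NWF78}; see~\cite{BQS21} for stronger instance-specific bounds. Feige, Lov\'asz and Tetali~\cite{FLT04} combined weighted copies of Feige's instance to show that greedy is optimal for min sum set cover, another problem in which many budgets matter at once.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A function $f:2^V\to\R_{\ge0}$ is \emph{monotone submodular} if each marginal gain $f(S\cup\{v\})-f(S)$ is nonnegative and nonincreasing in $S$. It is a \emph{coverage function} if each $v\in V$ is a subset of some universe and $f(S)$ is proportional to the size of the union of the members of $S$.
\end{definition}

We exclude $f\equiv0$, so that $\OPT_f(b)>0$ for $b\ge1$. As in~\cite{RZ22}, an \textbf{efficient algorithm} has two meanings. In the \textbf{oracle model} it is a possibly randomized algorithm making $2^{o(|V|)}$ value queries. In the \textbf{computational model} it is a deterministic polynomial-time algorithm, we assume $\PP\ne\NP$, and all our hard instances are explicit coverage functions.

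In the oracle model, \textbf{``for large $k$''} means for every sufficiently large $k$. In the computational model it has the meaning usual for $\NP$-hardness: no algorithm violates the conclusion at all sufficiently large $k$, so the conclusion holds for infinitely many $k$.\footnote{In~\cite{RZ22} the phrase ``every sufficiently large'' is used in both models, and is inherited from their statement of the classical lower bound. Our proof passes on the quantifier in the same way: for a constant $q$, our theorems hold at a large $k$ whenever Theorem~\ref{thm:hard} holds at $\ell=\lfloor k/q\rfloor$. The assumption $\PP\neq\NP$ itself asserts hardness only at infinitely many input lengths. If it is assumed at all large lengths, we obtain every sufficiently large $k$ in this model too; see the end of Appendix~\ref{app:hard}.}

The first fact that we need is the classical lower bound~\cite{NW78,Von13,Fei98,EFS24}. Its derivation is in Appendix~\ref{app:hard}.

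\begin{theorem}\label{thm:hard}
Let $\eta>0$. Let $\cB$ be an efficient algorithm that receives a function $g$ on a ground set $W$ and an integer $\ell\le|W|$, and lists subsets of $W$ (each listed set counts as a query). For large $\ell$, there is a monotone submodular $g:2^W\to[0,1]$ with $\OPT_g(\ell)=1$ such that, with probability at least $1-\eta$, every listed set $S$ satisfies
\begin{equation}\label{eq:hard}
g(S)\le 1-e^{-|S|/\ell}+\eta .
\end{equation}
\end{theorem}

The second is the basic inequality of~\cite{NWF78}. Greedy starts from $X_0=\emptyset$ and forms $X_i$ by adding to $X_{i-1}$ an element of largest marginal gain, with $X_i=V$ once $i\ge|V|$.

\begin{lemma}\label{lem:step}
For all integers $i,s\ge1$, we have $\OPT_f(s)\le f(X_{i-1})+s\,\bigl(f(X_i)-f(X_{i-1})\bigr)$.
\end{lemma}
\begin{proof}
Add the elements of an optimal set to $X_{i-1}$ one at a time. The final value is at least $\OPT_f(s)$, and each of the at most $s$ additions gains at most $f(X_i)-f(X_{i-1})$.
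\end{proof}

\section{Optimality of Greedy}\label{sec:main}

We now prove the main theorem.

\begin{theorem}[{\cite[Theorem~3.1]{RZ22}}]\label{thm:main}
Let $\cD$ be any distribution on $(0,\infty)$, let $\eps>0$, and let $\cA$ be efficient. For large $k$,
\[
\cR_\cA(\cD(k))\le(1+\eps)\,\cR_\gr(\cD(k)).
\]
\end{theorem}

We deduce it from a statement that involves no distribution.

\begin{theorem}\label{thm:window}
Let $\eps\in(0,1)$, let $M$ be a positive integer, and let $\cA$ be efficient. For large $k$ the following holds. For every monotone submodular $f$ and every nonempty set $K$ of integers in $[k/M,Mk]$, there is a monotone submodular $\tf$ such that
\[
r_\cA(\tf,b)\le r_\gr(f,b)+\eps\qquad\text{for all } b\in K .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\eps<1$, and choose $M$ so that $\Pr[2/M\le\rho\le M/2]\ge1-\eps$. Let $K$ consist of all integers in $[k/M,Mk]$. When $k\ge M$, a budget $b\sim\cD(k)$ lies in $K$ with probability at least $1-\eps$. Ratios are at most $1$, so for every $f$ Theorem~\ref{thm:window} gives
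\[
\cR_\cA(\cD(k))\le\E_b[r_\cA(\tf,b)]\le\E_b[r_\gr(f,b)]+2\eps .
\]
Take the infimum over $f$. Since $\cR_\gr(\cD(k))\ge1-1/e>1/2$~\cite{NWF78}, we obtain the theorem with $4\eps$ in place of $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

The hard instance will consist of $n$ blocks of scale $\ell$, with integer weights at most $N$. Set
\[
p:=\lceil4/\eps\rceil,\qquad n:=2pM^2,\qquad N:=np,\qquad \ell:=\lfloor k/(pM)\rfloor .
\]
The first three are constants. For $k\ge pM$, every $b\in K$ satisfies $p\ell\le b\le n\ell$.

\subsubsection*{Reading the weights off the optimum}

Call a pair $(a,\lambda)$ of nonnegative reals a \emph{roof} if $a+\lambda s\ge\OPT_f(s)$ for all $s\in K$. For $y\ge0$, let
\[
U(y):=\inf\{a+\lambda y:\ (a,\lambda)\text{ is a roof}\}.
\]
Then $U$ is concave and nondecreasing, $U(0)=0$, and $U(b)\ge\OPT_f(b)>0$ for $b\in K$. In particular $U(\ell)>0$, so we may measure the values of $f$ in units for which $U(\ell)=N$. Define
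\[
w_j:=\bigl\lfloor U(j\ell)-U((j-1)\ell)\bigr\rfloor\qquad(j=1,\dots,n).
\]
By concavity $N=w_1\ge\dots\ge w_n\ge0$, and by telescoping
\begin{equation}\label{eq:sums}
U(m\ell)-n\ \le\ w_1+\dots+w_m\ \le\ U(m\ell)\qquad(1\le m\le n).
\end{equation}

\subsubsection*{Greedy beats every division of the budget}

Let $G$ be the piecewise linear function with $G(i)=f(X_i)$ at the integers, and let $G'$ denote its left derivative. For $y\in(i-1,i]$ we have $G(y)\ge f(X_{i-1})$ and $G'(y)=f(X_i)-f(X_{i-1})$. Hence $(G(y),G'(y))$ is a roof, by Lemma~\ref{lem:step}. This is all that we use about greedy.

\begin{claim}\label{claim:compare}
Let $G:[0,b]\to\R_{\ge0}$ be continuous and piecewise linear, and suppose that $(G(y),G'(y))$ is a roof for every $y\in(0,b]$. Then every $x\in\R_{\ge0}^n$ with $|x|:=\sum_jx_j\le b$ satisfies
\[
H(x):=\sum_{j=1}^n w_j\bigl(1-e^{-x_j/\ell}\bigr)\le G(b).
\]
\end{claim}

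\begin{proof}
As $G$ is nondecreasing, it suffices to show that $H(x)-G(|x|)\le0$ at a point $x$ that maximizes this difference over the compact set $\{x\ge0:|x|\le b\}$. This is clear if $x=0$. Otherwise let $y:=|x|$ and $J:=\{j:x_j>0\}$. Slightly decreasing a coordinate $j\in J$ cannot increase the difference, so $w_je^{-x_j/\ell}\ge\ell\,G'(y)$. Therefore
\[
H(x)=\sum_{j\in J}w_j-\sum_{j\in J}w_je^{-x_j/\ell}
\ \le\ U(|J|\ell)-|J|\ell\,G'(y)\ \le\ G(y).
\]
The first inequality uses~\eqref{eq:sums} and the ordering of the weights. The second holds because $(G(y),G'(y))$ is a roof.
\end{proof}

\subsubsection*{Building the hard instance}

For a function $g$ on $W$ and a vector $u\in\{0,\dots,N\}^n$ with $u_1=N$, define a function on $n$ disjoint copies of $W$ by
\[
g_u(S):=\sum_{j=1}^n u_j\,g(S_j),
\]
where $S_j$ is the part of $S$ in the $j$-th copy. If $g$ is monotone submodular, so is $g_u$. If $g$ is a coverage function, so is $g_u$: repeat each point of the $j$-th universe $u_j$ times.

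Let $\cB(g,\ell)$ run $\cA$ on $g_u$ for every such $u$ and every budget $b\le n\ell$, and list the $n$ parts of every output.\footnote{If $\cA$ is also told $k$, then $\cB$ tries each of the $pM$ values of $k$ that give this $\ell$.} There are constantly many vectors $u$, and a query to $g_u$ costs $n$ queries to $g$, so $\cB$ is efficient. Note that $\cB$ does not depend on $f$ or $K$. Let $g$ be the function that Theorem~\ref{thm:hard} provides for $\cB$ with $\eta=1/N$, and put $\tf:=g_w$.

\subsubsection*{Comparing the two ratios}

Fix $b\in K$, and note that $n=U(\ell)/p\le U(b)/p$. Let $m:=\lfloor b/\ell\rfloor\le n$, so that $m\ell\ge(1-1/p)b$. Taking an optimal $\ell$-set in each of the first $m$ copies, and then using~\eqref{eq:sums} and concavity, we get
\begin{equation}\label{eq:opt}
\OPT_{\tf}(b)\ \ge\ w_1+\dots+w_m\ \ge\ U(m\ell)-n\ \ge\ (1-2/p)\,U(b).
\end{equation}
Now let $Y:=\cA(\tf,b)$. With probability at least $1-1/N$, all the parts $Y_j$ satisfy~\eqref{eq:hard}, and then Claim~\ref{claim:compare} gives $\tf(Y)\le H(|Y_1|,\dots,|Y_n|)+n\le G(b)+n$. In any case $\tf(Y)\le nN$. Hence
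\begin{equation}\label{eq:alg}
\E\,\tf(Y)\ \le\ G(b)+2n\ \le\ G(b)+(2/p)\,U(b).
\end{equation}
Dividing~\eqref{eq:alg} by~\eqref{eq:opt} and using $U(b)\ge\OPT_f(b)$,
\[
(1-2/p)\,r_\cA(\tf,b)\ \le\ \frac{G(b)}{\OPT_f(b)}+\frac2p\ =\ r_\gr(f,b)+\frac2p .
\]
Since $r_\cA(\tf,b)\le1$, it follows that $r_\cA(\tf,b)\le r_\gr(f,b)+4/p\le r_\gr(f,b)+\eps$. \qed

\subsection{Two Consequences of the Proof}

First, we can arrange that, for all $b\in K$,
\begin{equation}\label{eq:both}
r_\cA(\tf,b)\le r_\gr(\tf,b)+\eps
\qquad\text{and}\qquad
r_\gr(\tf,b)\le r_\gr(f,b)+\eps .
\end{equation}
Since greedy's ratios exceed $1/2$, these are the two conclusions of~\cite[Theorem~3.2]{RZ22}. For the second, let $\cB$ run greedy as well as $\cA$. For the first, let $\tilde G$ be the greedy curve of $\tf$. By~\eqref{eq:opt}, $\OPT_{\tf}\ge(1-2/p)\OPT_f$ on $K$, so Claim~\ref{claim:compare} applies to $\tilde G/(1-2/p)$. Using this curve in~\eqref{eq:alg}, and bounding $U(b)$ by~\eqref{eq:opt}, gives $(1-2/p)\,r_\cA(\tf,b)\le r_\gr(\tf,b)+2/p$, and we conclude as before.

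Second, any algorithm that produces roofs can take the place of greedy. The condition below is that of~\cite[Observation~3.5]{RZ22}, whose Appendix~B discusses how to meet it with parallel and Map-Reduce algorithms.

\begin{observation}
Let $\gamma\in(0,1)$. Suppose that, on every function $f$ and budget $b\in K$, an algorithm $\cC$ builds sets $Z_0\subseteq\dots\subseteq Z_T$ and outputs $Z_T$, where $|Z_T|\le b$ and
\[
\Delta_t:=f(Z_t)-f(Z_{t-1})\ \ge\ \frac{(1-\gamma)\,b}{sT}\bigl(\OPT_f(s)-f(Z_t)\bigr)
\qquad(1\le t\le T,\ s\in K).
\]
Then Theorem~\ref{thm:window} holds with $\kappa\,r_\cC(f,b)$ in place of $r_\gr(f,b)$, where $\kappa:=\frac1{1-\gamma}+\frac{M^2}{T}$.
\end{observation}

\begin{proof}
Since $b\le M^2s$, the hypothesis gives
\[
\OPT_f(s)\le f(Z_{t-1})+\Delta_t+\frac{sT\Delta_t}{(1-\gamma)b}\le f(Z_{t-1})+s\cdot\frac{\kappa T\Delta_t}{b}.
\]
So Claim~\ref{claim:compare} applies to the piecewise linear function with $G(tb/T)=\kappa f(Z_t)$ for $t=0,\dots,T$. Use this $G$ in~\eqref{eq:alg}.
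\end{proof}

Here $\kappa\to1$ as $\gamma\to0$ and $T\to\infty$. If $\cC$ is efficient, the same substitution proves~\eqref{eq:both} for $\cC$, with an extra factor $\kappa$ on the right-hand sides.

\appendix
\section{The Classical Lower Bound}\label{app:hard}

In this section we derive Theorem~\ref{thm:hard}, whose single-output form is quoted without proof in~\cite[Theorem~2.2]{RZ22}. We may assume $\eta<1/e$. Put $L:=\ln(1/\eta)>1$.

\paragraph{Oracle model.}
We use the hidden-set argument of~\cite{NW78,Von13}, with a convenient explicit function. Let $|W|=C\ell$, where $C:=\lceil4^{1/\eta}L\rceil$. Let $\psi(a):=e^{-a}$ for $a\le\eta$, and continue along the tangent: $\psi(a):=\max\{0,e^{-\eta}(1+\eta-a)\}$ for $a\ge\eta$. Then $\psi$ is convex and nonincreasing, $0\le\psi(a)\le e^{-a}$, and $\psi(1)\le\eta$. For $O\subseteq W$ define
\[
h^O(S):=1-e^{-|S\setminus O|/\ell}\,\psi(|S\cap O|/\ell),
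\qquad
g^O(S):=\min\Bigl\{1,\frac{h^O(S)}{1-\eta}\Bigr\}.
\]
The marginal gain under $h^O$ of an element outside $S$ is a product of two nonnegative factors that are nonincreasing in $S$. So $h^O$ is monotone submodular, and hence so is its truncation $g^O$. If $|O|=\ell$, then $g^O(O)=1$. The function $g^\emptyset$ satisfies~\eqref{eq:hard} for every $S$, because $\min\{1,z/(1-\eta)\}\le z+\eta$ for $z\ge0$.

We have $g^O(S)=g^\emptyset(S)$ if $|S\cap O|\le\eta\ell$. The same holds if $|S|\ge L\ell$, since both sides then equal $1$. For a fixed $S$ with $|S|<L\ell$ and a uniformly random $\ell$-set $O$,
\[
\Pr\bigl[|S\cap O|>\eta\ell\bigr]\le\binom{\ell}{\lceil\eta\ell\rceil}\Bigl(\frac LC\Bigr)^{\lceil\eta\ell\rceil}\le2^\ell\,4^{-\ell}=2^{-\ell}.
\]
Fix the coins of $\cB$ and run it on $g^\emptyset$. It queries or lists $2^{o(\ell)}$ sets. For all sufficiently large $\ell$, with probability at least $1-\eta$ over $O$, the functions $g^O$ and $g^\emptyset$ agree on all of these sets. In that case the run on $g^O$ is identical, and every listed set satisfies~\eqref{eq:hard}. Averaging over the coins, some fixed $O$ has this property with probability at least $1-\eta$. Take $g=g^O$. \qed

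\paragraph{Computational model.}
We use the following form of Feige's theorem~\cite{Fei98}, proved in~\cite[Proposition~3.2]{EFS24}. For all constants $L>1$ and $0<\eta<1/e$, given $\ell$ and an explicit coverage function $g$, where $g(S)$ is the fraction of the universe covered by $S$, it is $\NP$-hard to distinguish between:
\begin{enumerate}
\item[(a)] some set of size $\ell$ has value $1$;
\item[(b)] every $S$ with $|S|\le L\ell$ satisfies~\eqref{eq:hard}.
\end{enumerate}
For our $L$, larger sets satisfy~\eqref{eq:hard} trivially. Suppose that the conclusion of Theorem~\ref{thm:hard} fails for all $\ell\ge\ell_0$. For such $\ell$, the algorithm $\cB$ lists a set violating~\eqref{eq:hard} on every instance of type~(a), while an instance of type~(b) has no such set. Evaluating $g$ on the list therefore separates the two cases, and exhaustive search handles $\ell<\ell_0$. This gives $\PP=\NP$. \qed

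\begin{remark*}
Suppose that each polynomial-time algorithm for SAT errs at every sufficiently large input length. Then Theorem~\ref{thm:hard}, and with it Theorem~\ref{thm:main}, holds at every sufficiently large scale. Indeed, reduce a formula of length $m$ to an instance $(g,\ell')$ as above, with error $\eta/2$ and $\ell'\le m^c$ for a constant $c$. For each $\ell\in[m^{c+1},(m+1)^{c+1})$, average $t=\lfloor\ell/\ell'\rfloor$ disjoint copies of $g$, adding worthless elements if there are fewer than $\ell$. In case~(a) the average has optimum $1$ at budget $\ell$. In case~(b), for large $m$, it satisfies~\eqref{eq:hard} on all sets, by Jensen's inequality and $t\ell'\ge(1-1/m)\ell$. Running $\cB$ for all these $\ell$ thus decides every formula of length $m$, provided that the theorem fails at one of them. So it fails only finitely often.
\end{remark*}

\end{document}
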